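\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rev}{rev}

\title{A Short Proof of the Quasi-Triangularization Theorem\\
for Matrix Polynomials over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anguas, Dopico, Hollister, and Mackey \cite{ADHM} proved that a regular matrix polynomial $P(\la)$ over a field $\bF$ has the same degree and complete spectral data as a block triangular one with diagonal blocks of size at most $k$, where $k$ is the largest degree of an irreducible factor of $\det P(\la)$. When $P(\la)$ has an eigenvalue at infinity, they assume that some element of $\bF$ is not an eigenvalue. This paper gives a short proof whose only prerequisite is the Smith form. The proof treats finite and infinite eigenvalues together and does not need the extra assumption, so it also settles the case over finite fields that was left open in \cite{ADHM}.
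\end{abstract}

{\small
\noindent{\bf Key words.} matrix polynomials, quasi-triangularization, arbitrary field, Smith form, inverse problem.

\smallskip
\noindent{\bf AMS subject classification.} 15A18, 15A21, 15A54.}

\section{Introduction}\label{sect.intro}

Over an algebraically closed field, a regular matrix polynomial can be made triangular without changing its degree or its finite and infinite elementary divisors. This is due to Tisseur and Zaballa \cite{TisZab} in the quadratic case, and to Taslaman, Tisseur, and Zaballa \cite{TasTisZab} for any degree. The same papers show that diagonal blocks of size at most two suffice over $\mathbb{R}$. Anguas, Dopico, Hollister, and Mackey \cite[Theorem~4.9]{ADHM} extended these results to any field $\bF$, with blocks of size at most $k$, the largest degree of an irreducible factor of the determinant. Call a square matrix \emph{$k$-quasi-triangular} if it is block upper triangular with square diagonal blocks of size at most $k$; triangular matrices are included.

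The proof in \cite{ADHM}, the only one we know of, has several stages. It spreads the irreducible factors evenly along the diagonal of a triangular matrix, groups the diagonal entries by a partitioning lemma for integer multisets, and applies a realization theorem from \cite{prescribed} to each group. The off-diagonal blocks are then reduced by a sweep of divisions. Infinite eigenvalues are handled afterwards by a M\"obius transformation, which requires an element of $\bF$ that is not an eigenvalue.

The goal of this paper is a shorter proof that is also self-contained. The main simplification is that the factors need never be spread evenly. We choose just $k$ diagonal entries, greedily, and the pigeonhole principle and a transposition then split off one diagonal block. Induction does the rest. In place of M\"obius transformations, we carry the structure at infinity along as the second component of a pair. This is what removes the assumption on $\bF$.

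Several ingredients are borrowed. The plan of starting from the Smith form and moving factors along the diagonal comes from \cite{GLR,MarquesdeSa,TasTisZab}. The $2\times2$ equivalence \eqref{eqn.transfer} is a case of the transfer used in \cite[Lemma~3.3]{ADHM}, and the final division adapts a step in \cite{ADHM,TisZab}. Confining partial sums to a short interval is a standard device for zero-sum problems such as that of \cite{Lambert}, and it also appears in \cite[Lemma~3.15]{ADHM}. Lemma~\ref{lem.balance} is a special case of Rosenbrock's theorem \cite{Rosenbrock}, with the classical proof (see \cite[Section~7.2]{Kailath}). Lemma~\ref{lem.block} is essentially the regular case of a theorem proved for infinite fields in \cite{prescribed}, and for all fields by Amparan, Baraga\~na, Marcaida, and Roca \cite[Theorem~3.1]{ABMR} by means of pencil completions. We derive it in a few lines from two Wiener--Hopf factorizations at infinity, in the sense of \cite{FW}. None of these results is assumed below.

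Section~\ref{pre} sets up the pairs. Section~\ref{sect.realization} proves a realization theorem for arbitrary regular spectral data, and Section~\ref{sect.QT} deduces the quasi-triangularization theorem from it.

\section{Preliminaries}\label{pre}

Let $\bF$ be any field. A square matrix polynomial $P(\la)$ over $\bF$ is \emph{regular} if $\det P\neq0$. A \emph{grade} for $P$ is a chosen integer $g\ge\deg P$. The \emph{complete spectral data} of a regular $n\times n$ matrix polynomial of grade $g$ consists of its invariant polynomials $s_1\mid\dots\mid s_n$ and its \emph{partial multiplicities at infinity} $\alpha_1\le\dots\le\alpha_n$. Here $\alpha_i$ is the order of vanishing at $0$ of the $i$th invariant polynomial of $(\rev_gP)(\la)=\la^gP(1/\la)$. If every $\alpha_i$ is zero, $P$ is \emph{strictly regular}. The \emph{irreducible divisors} of $P$ are the irreducible factors of $\det P$ in $\bF[\la]$.

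Put $\mu=1/\la$. The degree of a rational function $p/q$ is $\deg p-\deg q$, and $\deg0=-\infty$. Let $\cO\supset\bF[\mu]$ be the ring of \emph{proper} rational functions, those of degree at most $0$. Its units are the functions of degree $0$, so it is a principal ideal domain whose only prime is $\mu$. It is standard to describe structure at infinity over this ring; see, e.g., \cite{AMZ}.

We work over the product ring
\[
  \cR \,:=\, \bF[\la]\times\cO .
\]
A matrix over $\cR$ is just a pair consisting of a polynomial matrix and a proper matrix of the same size, with all operations done componentwise. A square matrix over $\cR$, in particular an element of $\cR$, is \emph{regular} if both components have nonzero determinant. We write $A\sim B$, and call $A$ and $B$ \emph{equivalent}, if $B=UAV$ with $U,V$ invertible over $\cR$. The Smith form over a principal ideal domain \cite[Chapter~II]{Newman}, applied to each component, gives the following.

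\begin{theorem}[Smith form]\label{thm.Smith}
Every regular $n\times n$ matrix $A$ over $\cR$ is equivalent to exactly one matrix
\begin{equation}\label{eqn.Smith}
  \diag\bigl((s_1,\mu^{\alpha_1}),\dots,(s_n,\mu^{\alpha_n})\bigr)
\end{equation}
with monic $s_1\mid\dots\mid s_n$ and integers $0\le\alpha_1\le\dots\le\alpha_n$. In particular, $A\sim A^T$.
\end{theorem}

\begin{definition}[Weight]
The \emph{weight} of a regular element $(p,f)\in\cR$ is $w(p,f):=\deg p-\deg f\ge0$. The weight of a regular matrix $A$ over $\cR$ is $w(A):=w(\det A)$.
\end{definition}

Weights add under multiplication and vanish on units, so equivalent matrices have the same weight. Every regular element is a unit times a product of \emph{prime factors}. These are the elements $(\chi,1)$ with $\chi$ irreducible, of weight $\deg\chi$, and the element $(1,\mu)$, of weight $1$.

From now on a grade $g\ge0$ is fixed. A matrix polynomial $P$, square or not, has degree at most $g$ exactly when $\mu^gP$ is proper. In that case we associate with it the matrix
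\[
  \wh P \,:=\, (P,\ \mu^gP)
\]
over $\cR$. The next lemma is a convenient way to state some well-known facts, including the regular case of the Index Sum Theorem \cite{spectralequivalence}.

\begin{lemma}\label{lem.dictionary}
Let $P$ be a regular $n\times n$ matrix polynomial of grade $g$, with complete spectral data $(s_i)$, $(\alpha_i)$. Then $\wh P$ has Smith form \eqref{eqn.Smith}, $\deg P=g-\alpha_1$, and $w(\wh P)=gn$.
\end{lemma}

\begin{proof}
We have $\mu^gP(\la)=(\rev_gP)(\mu)$. The $i$th entry of the Smith form of this matrix over $\bF[\mu]$ is $\mu^{\alpha_i}$ times a unit of $\cO$, which proves the first claim. Hence $\mu^{\alpha_1}$ is the greatest common divisor in $\cO$ of the entries of $\mu^gP$, which is $\mu^{g-\deg P}$. Finally, $w(\wh P)=\deg\det P-\deg(\mu^{gn}\det P)=gn$.
\end{proof}

\section{Quasi-triangular realization of complete spectral data}\label{sect.realization}

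\begin{theorem}[Quasi-Triangular Realization]\label{thm.QTR}
Let $k\ge1$, and let $A$ be a regular $n\times n$ matrix over $\cR$ with $w(A)=gn$. Suppose that every prime factor of $\det A$ has weight at most $k$. Then $A\sim\wh Q$ for some regular $k$-quasi-triangular matrix polynomial $Q(\la)$ over $\bF$ of grade $g$.
\end{theorem}

Taking $A$ to be \eqref{eqn.Smith} shows that any data with $\sum\deg s_i+\sum\alpha_i=gn$ has a $k$-quasi-triangular realization, provided that the irreducible factors of $s_n$ have degree at most $k$.

The proof is an induction on $n$. We first split off a block of some size $r\le k$ and weight $gr$. We then realize that block by a matrix polynomial of grade $g$, and attach it to a realization of what remains.

\subsection{Splitting off a diagonal block}

If $a,t,b\in\cR$ satisfy $t=au$ and $b=tv$, then
\begin{equation}\label{eqn.transfer}
  \begin{bmatrix}t&a\\0&av\end{bmatrix}
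  \ \sim\
  \begin{bmatrix}1&0\\v&-1\end{bmatrix}
  \begin{bmatrix}t&a\\0&av\end{bmatrix}
  \begin{bmatrix}0&1\\1&-u\end{bmatrix}
  =\begin{bmatrix}a&0\\0&b\end{bmatrix}.
\end{equation}
Now let $C$ be a regular matrix of size at least two, and let $a$ and $b$ be the first and last diagonal entries of its Smith form. Permute these into the first two diagonal positions and apply \eqref{eqn.transfer}. This shows that
\begin{equation}\label{eqn.corner}
  C\ \sim\ \begin{bmatrix}t&*\\0&*\end{bmatrix}
  \qquad\text{for every $t\in\cR$ with } a\mid t\mid b .
\end{equation}

\begin{lemma}[Splitting Lemma]\label{lem.split}
Let $A$ be as in Theorem~\ref{thm.QTR}, with $n>k$. Then
$A\sim\bigl[\begin{smallmatrix}A_1&*\\0&A_2\end{smallmatrix}\bigr]$,
where $A_1$ is $r\times r$ with $1\le r\le k$ and $w(A_1)=gr$.
\end{lemma}

\begin{proof}
We construct $t_1,\dots,t_k\in\cR$ so that, for $j=0,\dots,k$,
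\begin{equation}\label{eqn.greedy}
  A\sim\begin{bmatrix}T_j&*\\0&C_j\end{bmatrix}
  \qquad\text{and}\qquad
  \sigma_j:=\sum_{i=1}^j\bigl(w(t_i)-g\bigr)\in\{0,\dots,k-1\},
\end{equation}
where $T_j$ is upper triangular with diagonal $t_1,\dots,t_j$. Start with $C_0=A$ and $\sigma_0=0$.

Suppose \eqref{eqn.greedy} holds for some $j<k$. Then $C_j$ has size $m=n-j\ge2$ and weight $gm-\sigma_j$. The first and last entries $a\mid b$ of its Smith form have the least and the greatest weight, so
\[
  w(a)\ \le\ g-\sigma_j/m\ \le\ w(b).
\]
In particular $w(a)\le g$ and $w(b)\ge g-\sigma_j$. Starting from $a$, multiply in the prime factors of $b/a$ one at a time, and let $t_{j+1}$ be the first element reached whose weight is at least $g-\sigma_j$. Then $\sigma_{j+1}\ge0$. If $t_{j+1}=a$, then $\sigma_{j+1}\le\sigma_j<k$. Otherwise the last factor added at most $k$ to a weight less than $g-\sigma_j$, so again $\sigma_{j+1}<k$. Applying \eqref{eqn.corner} to $C_j$ with $t=t_{j+1}$ gives \eqref{eqn.greedy} for $j+1$.

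The $k+1$ numbers $\sigma_0,\dots,\sigma_k$ take at most $k$ values, so $\sigma_i=\sigma_j$ for some $i<j\le k$. Transpose $T_j$ and reverse the order of its rows and of its columns. The result is upper triangular with diagonal $t_j,\dots,t_1$, and it is equivalent to $T_j$ by Theorem~\ref{thm.Smith}. We may therefore put it in place of $T_j$ in \eqref{eqn.greedy}. Its leading block $A_1$ of size $r=j-i$ has diagonal $t_j,\dots,t_{i+1}$, and so has weight $gr+\sigma_j-\sigma_i=gr$.
\end{proof}

\subsection{Realizing a single block}

The degree of a row or column of a matrix polynomial is the largest degree of its entries. The row degrees of a regular matrix polynomial $S$ sum to at least $\deg\det S$. When equality holds, $S$ is called \emph{row reduced}.

\begin{lemma}[Balancing row degrees]\label{lem.balance}
Every regular matrix polynomial is equivalent over $\bF[\la]$ to a row reduced one whose row degrees differ by at most $1$.
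\end{lemma}

\begin{proof}
The equivalence class contains row reduced matrices, such as the Smith form. Choose one, $S$, whose row degrees $c_1,\dots,c_n$ minimize $\sum c_\ell^2$. The leading coefficients of its rows form an invertible constant matrix. After multiplying $S$ on the right by the inverse of that matrix, we may assume that row $\ell$ has leading term $\la^{c_\ell}e_\ell^T$ for each $\ell$, where $e_\ell$ is the $\ell$th unit vector.

Suppose that $c_j\ge c_i+2$, and add $\la$ times column $i$ to column $j$. Row $i$ now has leading term $\la^{c_i+1}e_j^T$, and no other row has increased in degree. Row $j$ is $\gamma\la^{c_j}e_j^T$ plus terms of lower degree, for some $\gamma\in\bF$. Subtract $\gamma\la^{c_j-c_i-1}$ times row $i$ from row $j$. The degrees of rows $i$ and $j$ are now at most $c_i+1$ and $c_j-1$, and every other row $\ell$ has degree at most $c_\ell$. These bounds sum to $\deg\det S$, so all of them are attained. The new matrix is row reduced with a smaller sum of squares, a contradiction.
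\end{proof}

\begin{lemma}[Realization of one block]\label{lem.block}
If $A$ is a regular $n\times n$ matrix over $\cR$ with $w(A)=gn$, then $A\sim\wh Q$ for some regular matrix polynomial $Q$ of grade $g$.
\end{lemma}

\begin{proof}
Take the Smith form \eqref{eqn.Smith} of $A$. Apply Lemma~\ref{lem.balance} to its first component, and apply the transposed lemma, over $\bF[\mu]$, to its second. This gives $A\sim(S,T)$, where
\begin{itemize}
\item $S$ is polynomial in $\la$, with row degrees $c_i$ that sum to $\deg\det S=\sum\deg s_i$;
\item $T$ is polynomial in $\mu$, with column degrees $d_i$ (in $\mu$) that sum to $\sum\alpha_i$, and $\det T$ is a nonzero constant times $\mu^{\sum\alpha_i}$.
\end{itemize}
Since $w(A)=gn$, the integer vectors $(c_i)$ and $(g-d_i)$ have the same sum. In each of them the entries differ by at most $1$. So after permuting the columns of $T$ we have $c_i+d_i=g$ for all $i$.

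The matrix $U:=T\diag(\la^{d_i})$ is polynomial in $\la$ with nonzero constant determinant, so it is invertible over $\bF[\la]$. The matrix $H:=\diag(\mu^{c_i})\,S$ is proper with determinant of degree $0$, so it is invertible over $\cO$. The matrix polynomial $Q:=US$ satisfies $\mu^gQ=TH$, which is proper. Hence $\deg Q\le g$, and $\wh Q=(US,\,TH)\sim(S,T)\sim A$.
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem~\ref{thm.QTR}]
If $n\le k$, Lemma~\ref{lem.block} gives the result. If $n>k$, split $A$ as in Lemma~\ref{lem.split}. Then $A_1\sim\wh Q_1$ by Lemma~\ref{lem.block}. Since $w(A_2)=g(n-r)$ and $\det A_2$ divides $\det A$, induction gives $A_2\sim\wh Q_2$ with $Q_2$ a $k$-quasi-triangular matrix polynomial. Thus
\begin{equation}\label{eqn.assemble}
  A\ \sim\ \begin{bmatrix}\wh Q_1&(X,Y)\\0&\wh Q_2\end{bmatrix}
\end{equation}
for some polynomial matrix $X$ and proper matrix $Y$. Every rational function is a polynomial plus a proper function, so we can write
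\[
  Q_1^{-1}(X-\la^gY)=N+M,\qquad N\text{ polynomial},\quad M\text{ proper}.
\]
The matrix $Z:=X-Q_1N$ is polynomial, and $\mu^gZ=Y+(\mu^gQ_1)M$ is proper. So $\deg Z\le g$, and
\[
  \wh Z=(X,Y)+\wh Q_1\cdot(-N,M).
\]
One block column operation over $\cR$ therefore turns the right side of \eqref{eqn.assemble} into $\wh Q$, where
$Q=\bigl[\begin{smallmatrix}Q_1&Z\\0&Q_2\end{smallmatrix}\bigr]$ is $k$-quasi-triangular.
\end{proof}

\begin{example}
Let $\bF=\mathbb{Z}_2$, $\phi=\la^2+\la+1$, $n=g=3$, and $k=2$. Prescribe the invariant polynomials $1,\,1,\,\la(\la+1)\phi^3$ and the partial multiplicities $0,0,1$ at infinity. All of $0$, $1$, and $\infty$ are eigenvalues, so the theorems of \cite{ADHM} do not apply. In Lemma~\ref{lem.split} we may choose $t_1=(\phi^2,1)$ and $t_2=(\la\phi,1)$, which gives $\sigma_1=\sigma_2=1$. The transposition brings $t_2$ to the front as a $1\times1$ block, and a $2\times2$ block of weight $6$ remains. A realization of this shape is
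\[
  Q(\la)=\left[\begin{array}{c|cc}
    \la\phi&0&1\\ \hline
    0&(\la+1)^3&\la+1\\
    0&1&\la^2
  \end{array}\right].
\]
Indeed, $Q$ has a $2\times2$ minor equal to $1$, and $\det Q=\la(\la+1)\phi^3$ has degree $8=gn-1$.
\end{example}

\section{Quasi-triangularization of regular matrix polynomials}\label{sect.QT}

The following is \cite[Theorem~4.9]{ADHM}, without the assumption that some element of $\bF$ is not an eigenvalue.

\begin{theorem}[Quasi-Triangularization]\label{thm.QT}
Let $P(\la)$ be a regular $n\times n$ matrix polynomial of grade $g$ and degree $d$ over any field $\bF$. Let $k$ be the largest degree of an irreducible divisor of $P$, with $k=1$ if there is none. Then some regular $k$-quasi-triangular matrix polynomial $Q(\la)$ over $\bF$ has the same size, grade, degree, and complete spectral data as $P(\la)$. If $P$ is strictly regular, then so is $Q$, and $Q$ can be chosen with all off-diagonal blocks of degree less than $d$.
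\end{theorem}

\begin{proof}
By Lemma~\ref{lem.dictionary} we have $w(\wh P)=gn$, and the prime factors of $\det\wh P$ have weight at most $k$. Theorem~\ref{thm.QTR} gives a $k$-quasi-triangular $Q$ of grade $g$ with $\wh Q\sim\wh P$. By Lemma~\ref{lem.dictionary} again, $Q$ and $P$ have the same complete spectral data and the same degree.

If $P$ is strictly regular, then so is $Q$. Hence $g=d$ and $\deg\det Q=dn$, so the coefficient $Q_d$ of $\la^d$ in $Q$ is invertible. This coefficient is block upper triangular with the same partition as $Q$. Thus $Q_d^{-1}Q$ is $k$-quasi-triangular with the same spectral data, and its off-diagonal blocks have degree less than $d$ because its leading coefficient is the identity.
\end{proof}

\begin{remark}
The same argument, applied to the diagonal matrix \eqref{eqn.Smith} instead of $\wh P$, gives the two realization theorems \cite[Theorems~3.1 and~4.7]{ADHM}, again with no assumption on $\bF$. The bound $k$ cannot be lowered in general \cite[Example~5.1]{ADHM}.
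\end{remark}

\section{Conclusion}

Every regular matrix polynomial, over every field, has a $k$-quasi-triangularization of the same degree and with the same complete spectral data. Beyond the Smith form, the proof uses three things:
\begin{itemize}
\item a greedy choice of $k$ diagonal entries, followed by the pigeonhole principle;
\item the balancing of row degrees, once in $\la$ and once in $1/\la$;
\item the decomposition of a rational matrix into a polynomial part and a proper part.
\end{itemize}
The argument does not determine the smallest block sizes attainable for given spectral data. That question, raised in \cite{ADHM}, is not addressed here.

\end{document}
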